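# The almost-commuting scheme by two linear deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Ginzburg proved that the scheme $[X,Y]+ij=0$ is a reduced complete intersection with $n+1$ irreducible components. We give a short proof, valid in every characteristic. Keeping $i$ and $j$ fixed, we move $Y$ along two straight lines until its eigenvalues are distinct, and then solve the equation by inspection. No dimension estimate is needed. We also deduce their realization of the spherical Cherednik algebra as a quantum Hamiltonian reduction, for every value of the parameter.

## 1. Introduction

Let $K$ be an algebraically closed field, $V=K^n$, $\mathfrak g=\operatorname{End}V$ and $G=GL(V)$. Consider
$$\mu:\mathfrak g\times\mathfrak g\times V\times V^*\to\mathfrak g,\qquad \mu(X,Y,i,j)=[X,Y]+ij .$$
Let $J$ be the ideal generated by the $n^2$ entries of $\mu$, and let $\mathscr M$ be the scheme it defines. The group $G$ acts by $g(X,Y,i,j)=(gXg^{-1},gYg^{-1},gi,jg^{-1})$.

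Let $\mathscr M^\circ\subset\mathscr M$ be the open set where $Y$ has distinct eigenvalues. For $0\le k\le n$, let $\mathscr M_k$ be the closure of
$$\mathscr M'_k=\{(X,Y,i,j)\in\mathscr M^\circ:\ \dim K\langle X,Y\rangle i=n-k,\ \ \dim jK\langle X,Y\rangle=k\}.$$

**Theorem A.** *The scheme $\mathscr M$ is a reduced complete intersection of pure dimension $n^2+2n$. It has exactly $n+1$ irreducible components, namely $\mathscr M_0,\dots,\mathscr M_n$.*

For $K=\mathbb C$ this is [GG, Theorem 1.1.2], on which that paper is based. Its main application is [GG, Theorem 1.3.1], which we also prove. The notation is recalled in §4.

**Theorem B.** *For every $c\in\mathbb C$ there is an isomorphism of filtered algebras*
$$\Phi_c:\big(\mathscr D(\mathfrak g\times\mathbb P,c)/\mathscr D(\mathfrak g\times\mathbb P,c)\,\mathfrak g_c\big)^{\operatorname{ad}\mathfrak g_c}\longrightarrow eH_ce .$$
*The map $\operatorname{gr}\Phi_c$ is an isomorphism, $\Phi_c(\mathbb C[\mathfrak g]^G)=\mathbb C[x]^{S_n}e$, and $\Phi_c(\mathsf Z)=\mathbb C[y]^{S_n}e$.*

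### Previous work

The proof of Theorem A in [GG] first computes $\dim\mathscr M$ and then discards strata that are too small to be components. It uses:

1. finiteness of the set of orbits of a matrix centralizer on $V$;
2. the description of $\mu^{-1}(0)$ as a union of conormal bundles;
3. flatness of the map $(\mu,\operatorname{Spec}Y)$;
4. simultaneous triangularization of matrices with rank-one commutator;
5. dimension counts for strata with nontrivial stabilizers.

The complete intersection property also follows from Crawley-Boevey's theorem on quiver moment maps [CB], which rests on Kac's theorem. Neubauer [Ne] had earlier found the components of the related variety of pairs with rank-one commutator. Losev [Lo] proved a symplectic analogue of Theorem A using triangularization, a slice theorem and a dimension estimate.

Theorem B strengthens results of Etingof and Ginzburg [EG] for generic $c$. A detailed proof of a variant is in [GGS]. One ingredient is that the invariant ring of the commuting scheme is reduced, which Domokos [Do] and Vaccarino [Va] reproved and generalized by invariant theory. A recent preprint [SY] proves normality of the complex commuting scheme itself by categorical Langlands methods. We use none of these results.

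### What is new

The contribution is the proof. We show directly that $\mathscr M^\circ$ is dense, before knowing anything about dimensions. The components, the dimension and reducedness then follow from one calculation with $Y$ diagonal. None of (1)–(5) is used. Beyond linear algebra, Theorem A needs only the Jacobian criterion and the unmixedness theorem.

One of our two deformations adds to $Y$ a cyclic matrix commuting with $X$. This is the classical device for commuting matrices [MT, Gu]. The other is the key step. For cyclic $Y$, the equation can be solved for $X$ exactly when some $Y$-stable subspace contains $i$ and is killed by $j$. Once that subspace is fixed, this is a *linear* condition on $Y$.

To my knowledge this proof of Theorem A is new, although I have not been able to compare it with the set-theoretic arguments of [Ne]. The diagonal normal form and the passage from generic reducedness to reducedness are as in [Wi, GG].

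For Theorem B we keep the radial-part strategy of [EG, GG]. The proof in [GG] also uses the first fundamental theorem for $GL_n$, the theorem on rank-one commutators in [EG, Theorem 12.1], and a quoted radial-part homomorphism. We replace these by Corollary 3 and a direct computation.

## 2. Density

Call $Y\in\mathfrak g$ *cyclic* if $K[Y]v=V$ for some $v$. "Almost all" means all but finitely many. We use two elementary facts.

**(a)** Being cyclic and having distinct eigenvalues are open conditions, invariant under nonzero scaling. So if $B$ has one of these properties, then for any $Y$ the matrix $Y+tB=t(B+t^{-1}Y)$ has it for almost all $t$.

**(b)** Every matrix commutes with a cyclic matrix. Put it in Jordan form, and add a scalar to each block so that different blocks have different eigenvalues.

**Lemma 1.** *Let $Y$ be cyclic. The linear map $X\mapsto[X,Y]$ has rank $n^2-n$. The equation $[X,Y]+ij=0$ has a solution $X$ if and only if $jY^mi=0$ for all $m\ge0$.*

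*Proof.* A matrix commuting with $Y$ is determined by its value on a cyclic vector. So the kernel of the map is $K[Y]$, of dimension $n$. Since $\operatorname{tr}(Y^m[X,Y])=0$, the image lies in the orthogonal complement of $K[Y]$ for the nondegenerate trace form. Both spaces have dimension $n^2-n$, so they are equal. Finally, $\operatorname{tr}(Y^mij)=jY^mi$. ∎

**Lemma 2.** *$\mathscr M^\circ$ is dense in $\mathscr M$.*

*Proof.* Let $p=(X,Y,i,j)\in\mathscr M$.

*Suppose first that $Y$ is cyclic.* By Lemma 1, $j$ vanishes on $U=K[Y]i$. Choose a matrix $B$ with distinct eigenvalues that preserves $U$, for instance one that is diagonal in a basis extending a basis of $U$. Put $Y_t=Y+tB$. Since $Y_t$ preserves $U$,
$$jY_t^{\,m}i=0\qquad\text{for all }t\text{ and }m .$$
For $t$ in a Zariski neighbourhood of $0$, the matrix $Y_t$ is cyclic. There, by Lemma 1, the linear system
$$[X_t,Y_t]=-ij$$
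in the unknown $X_t$ is consistent and has constant rank $n^2-n$.

Choose a minor of that size which is nonzero at $t=0$, and shrink the neighbourhood so that it stays nonzero. The equations belonging to this minor imply the others. Give the $n$ unknowns outside the minor their values in $X$, and solve for the rest by Cramer's rule. This gives a solution $X_t$, regular in $t$, with $X_0=X$.

By (a), the point $(X_t,Y_t,i,j)$ lies in $\mathscr M^\circ$ for almost all $t$. Hence $p\in\overline{\mathscr M^\circ}$.

*In general,* use (b) to choose a cyclic $R$ commuting with $X$. The line $(X,Y+tR,i,j)$ lies in $\mathscr M$. By (a) and the first case, almost all its points lie in $\overline{\mathscr M^\circ}$. Hence so does $p$. ∎

## 3. Proof of Theorem A

If $Y=\operatorname{diag}(y_1,\dots,y_n)$ with the $y_r$ distinct, the equation $[X,Y]+ij=0$ reads
$$i_rj_r=0\quad\text{for all }r,\qquad X_{rs}=\frac{i_rj_s}{y_r-y_s}\quad\text{for }r\ne s. \tag{1}$$
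Let $N_k$ be the set of these solutions with
$$i_1=\dots=i_k=0,\qquad j_{k+1}=\dots=j_n=0 .$$
It is parametrized by the distinct $y_r$, the arbitrary $X_{rr}$, and the remaining $n$ coordinates of $(i,j)$. So it is irreducible. Let $N'_k\subset N_k$ be the dense open subset where those remaining $n$ coordinates are nonzero. Diagonalizing $Y$ and permuting the basis shows that $\mathscr M^\circ=\bigcup_k G\cdot N_k$.

**Components.** At a solution of (1), the space $K[Y]i$ is spanned by the basis vectors $\varepsilon_s$ with $i_s\neq0$. For such $s$ we have $j_s=0$, so $\varepsilon_s$ is an eigenvector of $X$. Thus $K\langle X,Y\rangle i=K[Y]i$, and its dimension is the number of nonzero coordinates of $i$. The same holds for $j$. Therefore $\mathscr M'_k=G\cdot N'_k$.

It follows that $\mathscr M_k$ is irreducible and contains $G\cdot N_k$. By Lemma 2,
$$\mathscr M=\mathscr M_0\cup\dots\cup\mathscr M_n .$$
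The closed conditions $\dim K[Y]i\le n-k$ and $\dim jK[Y]\le k$ both hold on $\mathscr M_k$. One of them fails on $N'_l$ if $l\ne k$. So no $\mathscr M_k$ contains another, and these are exactly the irreducible components.

**Dimension and reducedness.** At a point of $N'_k$ the differential $d\mu$ is surjective. Indeed, varying $X$ gives every matrix with zero diagonal. Varying $i_r$ (if $r\le k$) or $j_r$ (if $r>k$) gives a matrix whose only nonzero diagonal entry is the $r$-th.

By the Jacobian criterion, every component therefore contains a point at which the scheme $\mathscr M$ is smooth of dimension $(2n^2+2n)-n^2$. So $\mathscr M$ is generically reduced and has pure dimension $n^2+2n$. It is defined by $n^2$ equations, so it is a complete intersection. By the unmixedness theorem, a complete intersection has no embedded components [Ei, §18.2]. Hence $\mathscr M$ is reduced. ∎

**Corollary 3.** *If $f\in K[X,Y,i,j]^G$ and $f(x,y,0,0)=0$ for all diagonal matrices $x,y$, then $f\in J$.*

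*Proof.* Act on a point of $N_k$ by $\operatorname{diag}(t^{-1},\dots,t^{-1},t,\dots,t)$, with $k$ entries $t^{-1}$. By (1), this multiplies $i$ and $j$ by $t$, and the off-diagonal part of $X$ by $t^2$. It fixes $Y$ and the diagonal of $X$. Letting $t\to0$ shows that $f$ vanishes on $N_k$. So $f$ vanishes on every $\mathscr M_k$, and $J$ is radical by Theorem A. ∎

In particular, suppose that $f\in K[X,Y]^G$ vanishes on commuting pairs. Then $f\in J$, and setting $i=j=0$ puts $f$ in the ideal generated by the entries of $[X,Y]$. This recovers [GG, Theorem 1.2.1].

## 4. Proof of Theorem B

Now let $K=\mathbb C$. Identify $\mathfrak h=\mathbb C^n$ with the diagonal matrices, and let $\mathfrak h^{\rm reg}$ consist of those with distinct entries. With $\partial_r=\partial/\partial x_r$, put
$$\delta=\prod_{r<s}(x_r-x_s),\qquad \Delta=\sum_r\partial_r^2,\qquad \Lambda=\sum_{r\ne s}\frac{1}{x_r-x_s}(\partial_r-\partial_s),\qquad q=\sum_{r\ne s}\frac1{(x_r-x_s)^2}.$$
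Let $S=\mathbb C[x_1,\dots,x_n,y_1,\dots,y_n]^{S_n}$. Differential operators are filtered by order, and $\sigma_m$ denotes the symbol of degree $m$.

### 4.1. The two algebras

**The Cherednik algebra.** The algebra $H_c$ is generated by $S_n$, commuting elements $x_r$, and commuting elements $y_r$. The group permutes both families, and
$$[y_r,x_s]=c\,w_{rs}\quad(r\neq s),\qquad [y_r,x_r]=1-c\sum_{s\ne r}w_{rs},$$
where $w_{rs}$ is a transposition. It is filtered by degree in $y$. Put $e=\frac1{n!}\sum_w w$.

We use the PBW theorem and the Dunkl representation [EG, Theorem 1.3 and Proposition 4.5]. The monomials $x^\alpha y^\beta w$ form a basis of $H_c$, and $y_r$ acts on functions by
$$\partial_r-c\sum_{s\ne r}(x_r-x_s)^{-1}(1-w_{rs}).$$
The action on symmetric functions gives a filtered embedding $\Theta:eH_ce\to\mathscr D(\mathfrak h^{\rm reg})$, and $\operatorname{gr}\Theta$ is an isomorphism onto $S$. The formula for $y_r$ gives
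$$\Theta(pe)=p\quad(p\in\mathbb C[x]^{S_n}),\qquad \Theta\Big(\sum_r y_r^2\,e\Big)=L:=\Delta-c\Lambda .$$

**The reduction.** Let $D$ be the algebra of polynomial differential operators on $\mathfrak g\times V$, with coordinates $X_{rs},v_r$. Write $\partial_{rs}=\partial/\partial X_{rs}$. Identify $\operatorname{gr}D$ with $\mathbb C[X,Y,i,j]$ by $\partial_{rs}\mapsto Y_{sr}$, $v_r\mapsto i_r$ and $\partial_{v_r}\mapsto j_r$. Let $\mathsf Z\subset D^G$ be the algebra of invariant constant-coefficient operators on $\mathfrak g$.

For $\xi\in\mathfrak g$, let $\tau(\xi)$ be the vector field whose value at $(X,v)$ is $([\xi,X],\xi v)$. For a matrix unit,
$$\tau_{rs}:=\tau(E_{rs})=\sum_l(X_{sl}\partial_{rl}-X_{lr}\partial_{ls})+v_s\partial_{v_r},\qquad \sigma_1(\tau_{rs})=\mu_{sr}. \tag{2}$$
Let $I_c$ be the left ideal generated by all $\tau(\xi)-c\operatorname{tr}\xi$. Put
$$A_c=(D/I_c)^G=D^G/I_c^G .$$
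The equality holds, with filtrations, by complete reducibility.

This is the source of $\Phi_c$. Indeed, for $\mathbb P=\mathbb P(V)$, the standard description of twisted differential operators on projective space gives, as filtered algebras,
$$\mathscr D(\mathfrak g\times\mathbb P,c)=D^{\mathbb C^\times}\big/D^{\mathbb C^\times}(\tau(1)-nc),$$
where $\mathbb C^\times\subset G$ is the centre. (On symbols this is the identity $\bigoplus_mH^0(\mathbb P,\operatorname{Sym}^mT_{\mathbb P})=\mathbb C[i,j]^{\mathbb C^\times}/(ji)$ from the Euler sequence.) By definition, $\mathfrak g_c$ is the image of $\tau(\mathfrak{sl}_n)$. Dividing by the left ideal it generates gives $(D/I_c)^{\mathbb C^\times}$, and taking $\mathfrak{sl}_n$-invariants gives $A_c$.

*Normalization.* The parameter $c$ refers to the character $\det^c$, that is, to the twist $\mathcal O_{\mathbb P}(nc)$. This is the normalization of the radial-part construction in [GG, §6.4]. The factor $n$, omitted in [GG, §5.1], is explicit in [GGS]. Every twist occurs as $c$ varies.

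### 4.2. Radial parts

Fix $x^0\in\mathfrak h^{\rm reg}$ and put $u=(1,\dots,1)^T$. The map
$$G\times\mathfrak h\to\mathfrak g\times V,\qquad (g,x)\mapsto(gxg^{-1},gu)$$
has bijective differential $(\xi,h)\mapsto([\xi,x^0]+h,\xi u)$ at $(1,x^0)$. So $(g,x)$ are local holomorphic coordinates near $(x^0,u)$. In these coordinates, the holomorphic germs killed by $I_c$ are exactly
$$F=(\det g)^c\,\varphi(x),\qquad\text{where }\varphi(x)=F(x,u).$$

Every $P\in D^G$ commutes with $\tau(\mathfrak g)$, so it preserves these germs. It acts on $\varphi$ by a differential operator $\operatorname{Rad}P$ of no greater order. Choose a local branch of $\log\delta$ and set
$$\Psi(P)=\delta^{c+1}\circ\operatorname{Rad}P\circ\delta^{-c-1}.$$
This defines a filtered homomorphism $\Psi:A_c\to\mathcal E$, where $\mathcal E$ is the algebra of germs of holomorphic differential operators at $x^0$. We regard $\Theta$ as an embedding into $\mathcal E$ too.

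Since $[\xi,x]$ has zero diagonal, $dx_r=dX_{rr}$ at $g=1$. So for $P$ of order at most $m$,
$$\sigma_m(\Psi P)(x,y)=\sigma_m(P)(x,y,u,0)=\sigma_m(P)(x,y,0,0). \tag{3}$$
The second equality follows from invariance under scalar matrices. By invariance under permutation matrices, this symbol lies in $S$.

Clearly $\Psi(\operatorname{tr}X^m)=\sum_r x_r^m$, so $\Psi(\mathbb C[\mathfrak g]^G)=\mathbb C[x]^{S_n}$. We need only one other value of $\Psi$.

**Lemma 4.** *For $\Delta_{\mathfrak g}=\sum_{r,s}\partial_{rs}\partial_{sr}$, we have $\Psi(\Delta_{\mathfrak g})=L$.*

*Proof.* Take $F$ as above and $r\ne s$. By (2), the equations $\tau_{sr}F=0$ and $\partial_{sr}\tau_{rs}F=0$ become, at a diagonal matrix $X=x$,
$$(x_r-x_s)\,\partial_{sr}F=-v_r\partial_{v_s}F,$$
$$(x_r-x_s)\,\partial_{rs}\partial_{sr}F=(\partial_{rr}-\partial_{ss})F+v_s\partial_{v_r}\partial_{sr}F .$$
Taking $g$ diagonal gives $F(x,v)=(v_1\cdots v_n)^c\varphi(x)$. Hence $v_s\partial_{v_r}(v_r\partial_{v_s}F)=c(c+1)F$ at $X=x$. Substitute the first equation into the second, divide by $x_r-x_s$, sum over $r\neq s$, and add the terms $\partial_{rr}^2F$. The result is
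$$\operatorname{Rad}\Delta_{\mathfrak g}=\Delta+\Lambda-c(c+1)q .$$

We have $\Delta\delta=0$, because $\Delta\delta$ is alternating of degree less than $\deg\delta$. Therefore $\sum_r(\partial_r\log\delta)^2=-\Delta\log\delta=q$, and for any $a\in\mathbb C$,
$$\delta^{-a}\circ\Delta\circ\delta^{a}=\Delta+a\Lambda+a(a-1)q .$$
Using this first with $a=1$ and then with $a=-c$, we obtain
$$\Psi(\Delta_{\mathfrak g})=\delta^{c}\circ\Delta\circ\delta^{-c}-c(c+1)q=\Delta-c\Lambda. \qquad ∎$$

### 4.3. Conclusion

**The map $\operatorname{gr}\Psi$ is injective.** Let $P\in D^G$ have order at most $m$, and suppose that $\sigma_m(\Psi P)=0$. By (3) and Corollary 3, $\sigma_m(P)\in J$. By (2), the generators of $J$ are the symbols of the generators of $I_c$. So $\sigma_m(P)=\sigma_m(Q)$ for some $Q\in I_c$ of order at most $m$.

Projecting onto invariants, we may take $Q\in I_c^G$. Then $P-Q$ represents the same element of $A_c$ and has order less than $m$. This proves the claim. In particular, $\Psi$ is injective and preserves filtration degree exactly.

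**The maps $\Psi$ and $\Theta$ have the same image.** We use a standard generation argument (compare [Wa, EG]). By Lemma 4, both images contain the algebra $\mathcal B$ generated by $\mathbb C[x]^{S_n}$ and $L$. On symbols, $\operatorname{ad}L$ acts as $2\sum_r y_r\,\partial/\partial x_r$. Hence
$$\sigma_b\Big((\operatorname{ad}L)^b\sum_r x_r^{a+b}\Big)=2^b\,\frac{(a+b)!}{a!}\sum_r x_r^ay_r^b .$$

These power sums generate $S$. To see this, note that $S$ is spanned by the sums
$$\sum_{r_1,\dots,r_l\text{ distinct}}\ \prod_{h=1}^l x_{r_h}^{a_h}y_{r_h}^{b_h}.$$
Each is a product of $l$ power sums minus sums of the same kind with smaller $l$.

So every element of $S$ that is homogeneous in $y$ is the symbol of an element of $\mathcal B$. All principal symbols of both images lie in $S$. By induction on the order, both images equal $\mathcal B$.

Therefore $\Phi_c=\Theta^{-1}\Psi$ is an isomorphism of filtered algebras, $\operatorname{gr}\Phi_c$ is an isomorphism, and $\Phi_c(\mathbb C[\mathfrak g]^G)=\mathbb C[x]^{S_n}e$.

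**The image of $\mathsf Z$.** Grade $H_c$ by $\deg x_r=1$, $\deg y_r=-1$ and $\deg w=0$. Under $\Theta$, the degree becomes the eigenvalue of $\operatorname{ad}E$, where $E=\sum_r x_r\partial_r$. Also, $\Psi(\sum_{r,s}X_{rs}\partial_{rs})$ differs from $E$ by a constant.

It follows that if $P\in\mathsf Z$ is homogeneous of order $m$, then $\Phi_c(P)$ has degree $-m$ and filtration degree at most $m$. Every PBW monomial $x^\alpha y^\beta w$ occurring in it satisfies $|\alpha|-|\beta|=-m$ and $|\beta|\le m$. So $\alpha=0$ and $|\beta|=m$.

Since $\Phi_c(P)\in eH_ce$, we get $\Phi_c(P)=p(y)e$ with $p$ symmetric and homogeneous of degree $m$. By (3), $p$ is the restriction of $\sigma_m(P)$ to diagonal matrices. The operators with symbols $\operatorname{tr}Y^m$ give all the power sums in $y$. Hence $\Phi_c(\mathsf Z)=\mathbb C[y]^{S_n}e$. ∎

*Remark.* The operator $\operatorname{Rad}\Delta_{\mathfrak g}$ depends only on $c(c+1)$. Conjugating by $\delta^{-c}$ instead of $\delta^{c+1}$, the same proof gives $A_c\cong eH_{-c-1}e$. This is the form in [GGS, Theorem 2.8], where $\tau$ has the opposite sign.
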